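\documentclass[amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Om}{\Omega_{0m}}

\begin{document}

\title{Cosmography in $f(Q,T)$ gravity with the specific $H(z)$:\\
arbitrary Lagrangians and a rigidity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flat FLRW equations of $f(Q,T)$ gravity with the $\Lambda$CDM
Hubble parameter. Shekh et al.\ (arXiv:2408.00022) found graphically that three
additive Lagrangians satisfy the null and dominant energy conditions and violate
the strong one at late times. We give necessary and sufficient conditions for
this behavior and then remove the restriction on the form of $f$. All
Lagrangians that support a given monotonic $H(z)$ and a given fluid with
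$\rho+p\neq0$ are obtained by quadratures. Our main result is that this freedom
disappears for families of solutions. For any twice continuously differentiable
$f$, an exact $\Lambda$CDM solution with conserved dust, radiation and vacuum
energy is either isolated among such solutions, or $f$ agrees to second order
along it with $-(Q+2\Lambda)/\kappa+b\sqrt Q$. In the second case the trace
coupling drops out of the background and of the linearized field equations. The
trace coupling is excluded in the same sense for $w$CDM and $w_0w_a$CDM
histories with radiation. Isolated solutions with $f_T\neq0$ do exist, so the
alternative is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Supernova observations show that the cosmic expansion is accelerating
\cite{Riess,Perlmutter}. The $\Lambda$CDM model attributes this to a component
with equation of state (EoS) parameter $\omega=p/\rho=-1$. Modified gravity looks
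for the cause in the gravitational action. One such theory is $f(Q)$ gravity
\cite{BHK}, built from the non-metricity scalar $Q$. Xu et al.\ \cite{Xu} added a
dependence on the trace $T$ of the energy-momentum tensor. In units $8\pi G=1$
their action is
\begin{equation}
S=\int\Big[\tfrac12 f(Q,T)+L_m\Big]\sqrt{-g}\,d^4x ,
\end{equation}
where $Q=-Q_{\lambda\mu\nu}P^{\lambda\mu\nu}$,
$Q_{\lambda\mu\nu}=\nabla_\lambda g_{\mu\nu}$, and $P^{\lambda}{}_{\mu\nu}$ is the
superpotential. The metric field equation reads
\begin{equation}\label{field}
-\frac{2}{\sqrt{-g}}\nabla_\lambda\big(f_Q\sqrt{-g}P^\lambda{}_{\mu\nu}\big)
-\frac f2 g_{\mu\nu}+f_T(T_{\mu\nu}+\Theta_{\mu\nu})
-f_Q\big(P_{\mu\alpha\beta}Q_\nu{}^{\alpha\beta}
-2Q^{\alpha\beta}{}_\mu P_{\alpha\beta\nu}\big)=T_{\mu\nu},
\end{equation}
with $\Theta_{\mu\nu}=-2T_{\mu\nu}+L_mg_{\mu\nu}$ for a perfect fluid. A covariant
formulation and the energy balance are given in Ref.~\cite{Loo}.

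Energy conditions for particular Lagrangians were examined in
Refs.~\cite{Arora1,Arora2}. Shekh et al.\ \cite{Shekh} inserted the $\Lambda$CDM
Hubble parameter into three models of the form $f_1(Q)+\gamma T$ and plotted the
resulting density, pressure and energy conditions. The inverse problem of finding
$f$ has been treated for additive and product forms by Gadbail et al.\
\cite{Gadbail}, and recently for $f_1(Q)+\gamma T$ on a $\Lambda$CDM background by
Pal and Shanker \cite{Pal}. Kaczmarek et al.\ \cite{Kaczmarek} left the form of
$f$ open, chose $L_m=T$, and reconstructed a $\Lambda$CDM solution with conserved
dust and radiation numerically. Without the trace coupling, the Lagrangian that
gives $\Lambda$CDM is known to be that of general relativity plus a multiple of
$\sqrt Q$ \cite{BHKP,GMS}; see also Ref.~\cite{Khyllep}. In $f(R,T)$ gravity,
Alvarenga et al.\ \cite{Alvarenga} showed that conservation of a fluid with
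constant $\omega$ fixes the $T$-dependence of an additive Lagrangian.

These $f(Q,T)$ studies either restrict the form of $f$ or follow a single
solution. In general relativity, however, one Lagrangian gives a $\Lambda$CDM
history for every abundance of radiation and every vacuum energy. We ask whether
a Lagrangian with a trace coupling can do the same. For conserved matter the
answer is no, even locally and with no assumption on the form of $f$
(Theorem~\ref{th:rigid} and Corollary~\ref{co:lcdm}). To our knowledge this result
is new.

Section~\ref{s:field} gives the field equations and a first integral, and
Section~\ref{s:H} the kinematics. Section~\ref{s:models} determines the energy
conditions of the three models of Ref.~\cite{Shekh} exactly, solves the
reconstruction problem for arbitrary $f$, and proves the rigidity theorem.
Section~\ref{s:concl} concludes.

\section{Field equations in isotropic framework}\label{s:field}

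Take $ds^2=-dt^2+a^2(t)\,d\mathbf{x}^2$ in the coincident gauge, with
$H=\dot a/a>0$. Then $Q=6H^2$, and a perfect fluid has $T=3p-\rho$. As in
Refs.~\cite{Xu,Shekh} we set $L_m=p$; other choices are considered in
Section~\ref{s:other}. Throughout, $f$ is of class $C^2$ on an open subset of the
half-plane $Q>0$. Define
\begin{equation}
h=\rho+p,\qquad F=f_Q,\qquad \psi=f_T,\qquad \cE=\tfrac12f-Qf_Q ,
\end{equation}
so that $T=3h-4\rho$. The Friedmann equations of Refs.~\cite{Xu,Shekh}, with
denominators cleared, are
\begin{align}
\cE&=\rho+\psi h,\label{F1}\\
2\,\frac{d}{dt}(HF)&=(1+\psi)h.\label{F2}
\end{align}
General relativity is $f=-Q$. The EoS parameter is\footnote{The formula printed
in Ref.~\cite{Shekh} has $2+f_T$ in place of the numerator $2$. It differs from
$p/\rho$ when $f_T\ne0$.}
\begin{equation}
\omega=-1+\frac{2}{1+\psi}\,\frac{\dot FH+F\dot H}{\rho}.
\end{equation}

We use the variable $x\propto1/a\propto1+z$, and a prime denotes
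$d/dx=-(Hx)^{-1}d/dt$. A \emph{solution} consists of smooth functions
$u(x)=6H^2$, $\rho(x)$ and $p(x)$ that obey Eqs.~\eqref{F1} and \eqref{F2} on an
open interval $I$. It traces a curve $\Gamma$: $x\mapsto(u(x),T(x))$ in the $(Q,T)$
plane, with tangent $X=(u',T')$. On this plane introduce the one-form
\begin{equation}\label{theta}
\theta=d\cE-\tfrac12\psi\,dT=-\tfrac12F\,dQ-Q\,dF=-\sqrt Q\;d\big(\sqrt Q\,F\big).
\end{equation}
Equation~\eqref{F2} then becomes
\begin{equation}\label{F2x}
\theta(X)=-\sqrt u\,\big(\sqrt u\,F\big)'=\frac{3(1+\psi)h}{x}.
\end{equation}
The failure of energy conservation is measured by $\Sigma=\rho'-3h/x$, since
$\dot\rho+3Hh=-Hx\Sigma$.

\begin{lemma}\label{le:int}
Suppose that Eq.~\eqref{F1} holds and $h\neq0$ on $I$, and put
$\varphi=|h|^{1/2}/x^3$. Then Eq.~\eqref{F2} is equivalent to
\begin{equation}\label{psiode}
\Big(\frac{\psi}{\varphi}\Big)'=-\frac{(1+2\psi)\,\Sigma}{h\varphi}.
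\end{equation}
For a conserved fluid this says that $\psi=C\varphi$ with $C$ constant, that is,
$f_T\propto a^3\sqrt{|\rho+p|}$.
\end{lemma}

\begin{proof}
By Eqs.~\eqref{F1} and \eqref{theta}, Eq.~\eqref{F2x} is equivalent to
\begin{equation}\label{balance}
(\rho+\psi h)'-\tfrac12\psi T'=3(1+\psi)h/x .
\end{equation}
Substituting $T'=3h'-4\rho'$ and $\rho'=\Sigma+3h/x$ gives
$h\psi'-\psi(h'/2-3h/x)=-(1+2\psi)\Sigma$. The left side equals
$h\varphi(\psi/\varphi)'$.
\end{proof}

For constant $\omega$ the first integral gives the power of $T$ found for $f(R,T)$
gravity in Ref.~\cite{Alvarenga}. Lemma~\ref{le:int} needs neither additivity nor
constant $\omega$.

\section{Specific $H(z)$ and cosmographic parameters}\label{s:H}

The expansion history adopted in Ref.~\cite{Shekh} is
\begin{equation}\label{Hz}
H(z)=H_0\big[\Om(1+z)^3+1-\Om\big]^{1/2},\qquad 0<\Om<1 .
\end{equation}
We write it as
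\begin{equation}
Q=Q_*+\Delta,\qquad Q_*=6H_0^2(1-\Om),\qquad \Delta=6H_0^2\Om(1+z)^3,\qquad
y=\Delta/Q .
\end{equation}
As $z$ runs over $(-1,\infty)$, $\Delta$ covers $(0,\infty)$ and $y$ covers
$(0,1)$. Also $x\Delta'=3\Delta$.

\emph{Deceleration parameter.} One has $q=-1+3y/2$, so acceleration begins at
$(1+z_t)^3=2(1-\Om)/\Om$.

\emph{Statefinder parameters and $O_m$ diagnostic.} The statefinder pair
\cite{Sahni1} is $(j,s)=(1,0)$, and the diagnostic of Ref.~\cite{Sahni2} is
$O_m(z)=\Om$.

These standard values follow from Eq.~\eqref{Hz} alone and do not involve $f$. The
Lagrangian enters only through the fluid needed to support the expansion.

\section{Physical aspects and analysis of the models}\label{s:models}

\subsection{Energy conditions}

The null energy condition (NEC) is $\rho+p\ge0$. The dominant one (DEC) adds
$\rho-p\geq0$ to the NEC, and the strong one (SEC) adds $\rho+3p\ge0$ to the NEC.
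The behavior reported in Ref.~\cite{Shekh} is the following.
\begin{quote}
(P) The DEC, and hence the NEC, holds for all $z>-1$. The SEC holds for large $z$
and fails for $z$ near $-1$.
\end{quote}
The three models of that paper have the form $f=f_1(Q)+\gamma T$. We call the
trace coupling $\gamma$ in all of them and assume $\gamma\neq-1,-\frac12$. Put
$e(Q)=\frac12f_1-Q\,df_1/dQ$. Since $T=h-2(\rho-p)$, Eq.~\eqref{F1} reads
$2e=(1+\gamma)h+(1+2\gamma)(\rho-p)$. Since $\theta=de$, Eq.~\eqref{F2x} reads
$(1+\gamma)h=\Delta\,e_Q$ on the history \eqref{Hz}. Therefore
\begin{equation}\label{hd}
\rho+p=\frac{\Delta\,e_Q}{1+\gamma},\qquad
\rho-p=\frac{2e-\Delta\,e_Q}{1+2\gamma},\qquad
\rho+3p=2(\rho+p)-(\rho-p).
\end{equation}
For any $f_1$, the DEC thus holds at all redshifts if and only if, on $Q>Q_*$, the
function $e/(1+\gamma)$ is non-decreasing and $e/[(1+2\gamma)\Delta^2]$ is
non-increasing.

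\subsection{Model-I and Model-II}

Let $f=\alpha Q^m+\gamma T$. Model-I is $m=1$, and Model-II is $m=n+1$. We assume
$\alpha m(2m-1)\neq0$, since otherwise $\rho+p\equiv0$. Here
$e=-\frac12\alpha(2m-1)Q^m$ and $\Delta e_Q=mye$. With $k=m(3+5\gamma)/(1+\gamma)$,
Eq.~\eqref{hd} gives
\begin{equation}\label{m12}
\rho+p=\frac{my\,e}{1+\gamma},\quad
\rho-p=\frac{(2-my)\,e}{1+2\gamma},\quad
\rho+3p=\frac{(ky-2)\,e}{1+2\gamma},\quad
\omega=\frac{m(2+3\gamma)y-2(1+\gamma)}{m\gamma y+2(1+\gamma)} .
\end{equation}

\begin{proposition}\label{pr:12}
The DEC holds for all $z>-1$ if and only if
\begin{equation}\label{dec12}
\alpha(2m-1)(1+2\gamma)<0,\qquad m(1+\gamma)(1+2\gamma)>0,\qquad m\le2 .
\end{equation}
Property {\rm(P)} holds if and only if, in addition, $k>2$. The SEC then fails
exactly for $z<z_S$, where $(1+z_S)^3=2(1-\Om)/[(k-2)\Om]$.
\end{proposition}

\begin{proof}
Letting $y\to0$ shows that $\rho-p\ge0$ on $0<y<1$ requires $e/(1+2\gamma)>0$,
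which is the first inequality. Given this, $\rho-p\geq0$ throughout is equivalent
to the third inequality, and $\rho+p\ge0$ to the second. The SEC is then $ky\ge2$,
which has solutions with $0<y<1$ exactly when $k>2$. Finally,
$(1+z)^3=(1-\Om)y/[\Om(1-y)]$.
\end{proof}

Model-II with $n>1$ therefore violates the DEC somewhere for every choice of the
couplings. Model-I has property (P) exactly when $\alpha(1+2\gamma)<0$ and
$\gamma\notin[-1,-\frac13]$.

\subsection{Model-III}

Let $f=\alpha Q+\beta Q^2+\gamma T$ with $\beta\ne0$. Then
$e=e_0+e_1\Delta+e_2\Delta^2$, where
\begin{equation}
e_0=-\tfrac12Q_*(\alpha+3\beta Q_*),\qquad e_1=-\tfrac12(\alpha+6\beta Q_*),\qquad
e_2=-\tfrac32\beta ,
\end{equation}
and Eq.~\eqref{hd} becomes
\begin{equation}\label{m3}
\rho+p=\frac{\Delta(e_1+2e_2\Delta)}{1+\gamma},\qquad
\rho-p=\frac{2e_0+e_1\Delta}{1+2\gamma}.
\end{equation}

\begin{proposition}\label{pr:3}
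The DEC holds for all $z>-1$ exactly in the following cases:
\begin{enumerate}
\item[(i)] $\gamma>-\frac12$, $\beta<0$ and $\alpha+3\beta Q_*\le0$;
\item[(ii)] $\gamma<-1$, $\beta>0$ and $\alpha+3\beta Q_*\ge0$;
\item[(iii)] $-1<\gamma<-\frac12$, $\beta<0$ and $\alpha=-6\beta Q_*$.
\end{enumerate}
Property {\rm(P)} holds if and only if, in addition, $\alpha+3\beta Q_*\ne0$ or
$-\frac12<\gamma<-\frac13$.
\end{proposition}

\begin{proof}
By Eq.~\eqref{m3}, the DEC holds for all $\Delta>0$ exactly when $e_1/(1+\gamma)$,
$e_2/(1+\gamma)$, $e_0/(1+2\gamma)$ and $e_1/(1+2\gamma)$ are all non-negative.
Separating the three ranges of $\gamma$ gives (i)--(iii). In these cases $\rho+3p$
is a quadratic in $\Delta$ with positive leading coefficient and constant term
$-2e_0/(1+2\gamma)\le0$. If $e_0\neq0$, it has exactly one positive root and (P)
holds. If $e_0=0$, then $e_1=Q_*e_2$, and (P) holds exactly when the linear
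coefficient $e_1(1+3\gamma)/[(1+\gamma)(1+2\gamma)]$ is negative. This means
$-\frac12<\gamma<-\frac13$.
\end{proof}

By Lemma~\ref{le:int}, a constant $f_T=\gamma\neq0$ and a conserved fluid with
$h\neq0$ require $\rho+p\propto a^{-6}$. By Eqs.~\eqref{m12} and \eqref{m3}, this
occurs only in Model-III with $\alpha=-6\beta Q_*$. None of the three models with
$\gamma\ne0$ can therefore support Eq.~\eqref{Hz} with conserved dust.

The same observation applies to Ref.~\cite{Pal}, which imposes conservation and
integrates only Eq.~\eqref{F1}. None of its three fluids has a non-zero
$\rho+p\propto a^{-6}$, so for non-zero coupling its solutions do not satisfy
Eq.~\eqref{F2}. The next theorem gives Lagrangians that satisfy both equations.

\subsection{General model: reconstruction}

As in Ref.~\cite{Kaczmarek}, we regard $f_Q$ and $f_T$ as unknown functions along
the solution. For an arbitrary fluid they can be found by quadratures.

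\begin{theorem}\label{th:rec}
Let $u,\rho,p$ be smooth on $I$, with $u>0$, $u'\ne0$ and $h\neq0$. Let $x(Q)$ be
the inverse of $u$. For constants $C$ and $b$, with all integrals taken from a
fixed point of $I$, define
\begin{align}
M&=\exp\Big(2\int\frac{\Sigma}{h}\,dx\Big),&
\bar\psi&=\frac{\varphi}{M}\Big[C-\int\frac{M\Sigma}{h\varphi}\,dx\Big],
\label{quad1}\\
\bar F&=\frac1{\sqrt u}\Big[\frac b2-3\int\frac{(1+\bar\psi)h}{x\sqrt u}\,dx\Big],&
\bar f&=2\big(\rho+\bar\psi h+u\bar F\big).\label{quad2}
\end{align}
Then $(u,\rho,p)$ is a solution for $f$ if and only if, near $\Gamma$,
\begin{equation}\label{allf}
f(Q,T)=\bar f\big(x(Q)\big)+\bar\psi\big(x(Q)\big)\big[T-T(x(Q))\big]+R(Q,T)
\end{equation}
for some $C$, $b$ and some $C^2$ function $R$ that vanishes on $\Gamma$ together
with its gradient.
\end{theorem}

\begin{proof}
Equation~\eqref{quad1} is the general solution of the linear equation
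\eqref{psiode}. Equation~\eqref{quad2} gives the general solution of
Eq.~\eqref{F2x} and then solves Eq.~\eqref{F1} for $f$. By Lemma~\ref{le:int}, the
field equations thus hold exactly when $(f,f_Q,f_T)=(\bar f,\bar F,\bar\psi)$ on
$\Gamma$ for some $C$ and $b$.

It remains to check that Eq.~\eqref{allf} with $R=0$ has these values. This is
clear for $f$ and $f_T$. Equations~\eqref{balance} and \eqref{F2x} give
\[
\bar f'=2(\rho+\bar\psi h)'+u'\bar F+2\sqrt u\,(\sqrt u\,\bar F)'
=\bar\psi T'+u'\bar F .
\]
Hence $f_Q=(\bar f'-\bar\psi T')/u'=\bar F$ on $\Gamma$.
\end{proof}

So the history \eqref{Hz} is compatible with every fluid that has $h\ne0$,
whichever energy conditions it obeys or violates. Property (P) restricts a chosen
model, but it does not test $f(Q,T)$ gravity as a class.

As an illustration, take conserved dust with $Q=Q_*+2\kappa\rho$, where $\kappa>0$.
Up to the term $R$, the Lagrangians are
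\begin{equation}\label{dust}
f=-\frac{Q+Q_*}{\kappa}+b\sqrt Q
+C\left\{\sqrt{\frac8\kappa}\left[\sqrt{Q-Q_*}
-\sqrt Q\,\operatorname{arcosh}\sqrt{\frac{Q}{Q_*}}\,\right]-2\sqrt{-T}\right\}.
\end{equation}
Indeed, the square bracket contributes $\frac12\sqrt{Q-Q_*}$ to $\cE$ before its
prefactors. On $\Gamma$ we then have $\psi=C/\sqrt\rho$ and $\cE=\rho+C\sqrt\rho$,
as Eq.~\eqref{F1} and Lemma~\ref{le:int} require. The case $C=0$ is the known
$f(Q)$ result \cite{BHKP,GMS}. Additive $\Lambda$CDM reconstructions have also been
given in the torsional analogue of the theory \cite{Junior}.

\subsection{General model: rigidity}

Each Lagrangian of Theorem~\ref{th:rec} is designed for one solution. We now ask
whether a single $f$ can support neighboring solutions of the same type.

Consider a family $u(x;\vartheta)$, $\rho(x;\vartheta)$ that is smooth in $x>0$ and
in finitely many parameters $\vartheta$. The pressure is fixed by conservation,
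$h=x\rho'/3$. Let $I$ be an open interval with compact closure in $(0,\infty)$. We
say that $f$ \emph{realizes} $\vartheta$ if the corresponding functions are a
solution on $I$. For a vector $\xi$ in parameter space, write
$\delta=\xi\cdot\partial_\vartheta$, evaluated at a point $\vartheta_0$ and at fixed
$x$.

At $\vartheta_0$ we assume that $u$ is not constant, that $u>0$ and $h>0$ on the
closure of $I$, and that the following hold.
\begin{itemize}
\item[(H1)] The functions $u$, $\rho$ and their first $\vartheta$-derivatives extend
meromorphically to a connected open set $D\subset\mathbb C$ containing
$(0,\infty)$. At some point of $D$, $h$ has a zero or pole of odd order.
\item[(H2)] For every $\xi$, $h^2(|h|+|\delta\rho|)=o(x^{12}|u|)$ as $x\to+\infty$.
\item[(H3)] For $\xi\neq0$, the pair $(\delta u,\delta\rho)$ is not a constant
multiple, possibly zero, of $(xu',x\rho')$.
\end{itemize}
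Dust-like behavior $h\sim x^3$ at late times supplies the zero in (H1). Condition
(H2) holds if $|u|\to\infty$ and the matter is no stiffer than radiation, in the
sense that $h,\delta\rho=O(x^4)$. Condition (H3) says that no parameter is
redundant or merely rescales $a$. These conditions concern the family only. The
field equations are imposed only on $I$, and $f$ need not be analytic.

\begin{theorem}\label{th:rigid}
Assume {\rm(H1)--(H3)}. Suppose that $f\in C^2$ realizes $\vartheta_0$ and a
sequence $\vartheta_i\to\vartheta_0$ with $\vartheta_i\ne\vartheta_0$. Then
\begin{equation}
f_T=f_{QT}=f_{TT}=0
\end{equation}
along the curve $\Gamma$ of $\vartheta_0$. Moreover, $u'\delta\rho=\rho'\delta u$ for
some $\xi\ne0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the linearized constraint.}
Put $\epsilon_i=|\vartheta_i-\vartheta_0|$. After passing to a subsequence,
$(\vartheta_i-\vartheta_0)/\epsilon_i$ tends to a unit vector $\xi$. Let
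$Y=(\delta u,\delta T)$. The functions $\psi$ and $\cE$ are $C^1$, so at fixed $x$
their difference quotients along the sequence tend to $d\psi(Y)$ and $d\cE(Y)$.

By Lemma~\ref{le:int}, $\psi=C_i\varphi(x;\vartheta_i)$ on the $i$th solution for
large $i$, and $\psi=C\varphi$ on $\Gamma$. Evaluating at one value of $x$ shows
that $(C_i-C)/\epsilon_i$ has a finite limit, which we call $\delta C$. Together
with Eq.~\eqref{F1}, this gives
\begin{equation}\label{lin}
d\psi(Y)=\varphi\Big(\delta C+\frac{C\,\delta h}{2h}\Big),\qquad
d\cE(Y)=\delta\rho+h\,d\psi(Y)+\psi\,\delta h .
\end{equation}
Define
\begin{equation}
W=h\,\delta C+C\,\delta\rho,\qquad J=u'\delta\rho-\rho'\delta u,\qquad
\ell=\frac{\varphi'}{\varphi}=\frac{h'-2\rho'}{2h}.
\end{equation}
From Eqs.~\eqref{F2x} and \eqref{lin} and $\delta T=3\delta h-4\delta\rho$, we obtain
\begin{equation}\label{thXY}
\theta(X)=(1+\psi)\rho',\qquad \theta(Y)=(1+\psi)\,\delta\rho+\varphi W .
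\end{equation}

\emph{Step 2: the integrability condition.}
By Eq.~\eqref{theta} and the symmetry of second derivatives,
$dQ\wedge\theta=-Qf_{QT}\,dQ\wedge dT=-Q\,d\psi\wedge dT$. Evaluating on $(X,Y)$
gives
\begin{equation}\label{wedge}
u'\,\theta(Y)-\delta u\,\theta(X)=-u\big[\psi'\,\delta T-T'\,d\psi(Y)\big].
\end{equation}
Conservation implies $\delta\rho'=\rho'\delta h/h$, and $3h'-4\rho'=h'+4h\ell$.
Hence
\begin{align}
\frac{\psi'\delta T-T'd\psi(Y)}{\varphi}
&=C\ell\,(3\delta h-4\delta\rho)
-(3h'-4\rho')\Big(\delta C+\frac{C\delta h}{2h}\Big)\nonumber\\
&=-4C\ell\,\delta\rho-C\,\delta\rho'-(h'+4h\ell)\,\delta C=-W'-4\ell W .
\end{align}
Inserting this and Eq.~\eqref{thXY} into Eq.~\eqref{wedge}, we find
\begin{equation}\label{master}
(1+C\varphi)\,J=\varphi K,\qquad
K\equiv uW'-u'W+4\ell uW=\frac{u^2}{\varphi^4}\Big(\frac{\varphi^4W}{u}\Big)' .
\end{equation}
The Lagrangian now enters only through the two numbers $C$ and $\delta C$.

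\emph{Step 3: separation of the square root.}
Equation~\eqref{master} says $J=\varphi(K-CJ)$ on $I$. Squaring gives
\begin{equation}
x^6J^2=h\,(K-CJ)^2 .
\end{equation}
By (H1), $J$ and $K$ are meromorphic on $D$, so this identity holds on all of $D$.
If $K-CJ\not\equiv0$, then at the point specified in (H1) the right side has odd
order and the left side has even order, which is impossible. Thus $K-CJ\equiv0$,
and so $J\equiv0$ and $K\equiv0$. It follows that
$\varphi^4W/u=h^2W/(x^{12}u)$ is constant on $D$. By (H2) the constant is zero, so
$W\equiv0$.

\emph{Step 4: vanishing of the coupling.}
The ratio $\delta\rho/h$ is not constant. Otherwise $\delta\rho=c\,x\rho'$ for a
constant $c$, and $J=0$ would give $\delta u=c\,xu'$, contrary to (H3). Therefore
$W=h\,\delta C+C\,\delta\rho\equiv0$ forces $C=\delta C=0$. So $\psi=0$ on $\Gamma$,
and $d\psi(X)=d\psi(Y)=0$. Using $J=0$ once more,
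\begin{equation}
\det(X,Y)=u'\delta T-T'\delta u
=\frac{3u'}{\rho'}\big(\rho'\delta h-h'\delta\rho\big)
=x\,u'h\,\Big(\frac{\delta\rho}{h}\Big)' .
\end{equation}
This function is analytic on $I$ and not identically zero, so $X$ and $Y$ are
independent except at isolated points. By continuity, $d\psi=0$ on all of
$\Gamma$.
\end{proof}

We apply the theorem to conserved dust, radiation and vacuum energy. Normalize $x$
so that the dust density is $x^3$, and take
\begin{equation}\label{lcdm}
\rho=x^3+rx^4+\lambda,\qquad 6H^2=u=Ax^3+Bx^4+L,\qquad
\vartheta=(r,\lambda,A,B,L),
\end{equation}
with $A>0$, $r\geq0$, $B\ge0$ and $u>0$ on the closure of $I$. The history
\eqref{Hz} is the case $B=0$, $L>0$. The five parameters are independent: we assume
no relation between the expansion rate and the densities.

\begin{corollary}\label{co:lcdm}
Let $f\in C^2$ realize a point $\vartheta_0$ of the family \eqref{lcdm}. Then either
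$\vartheta_0$ is isolated among the realized points, or there are constants
$\kappa>0$, $\Lambda$ and $b$ such that $3H^2=\kappa\rho+\Lambda$ and $f$ agrees on
$\Gamma$, together with all its first and second derivatives, with
\begin{equation}\label{f0}
f_0=-\frac{Q+2\Lambda}{\kappa}+b\sqrt Q .
\end{equation}
If $f$ realizes a non-constant continuous path of parameters, then $f=f_0$, with
one set of constants, on all the corresponding curves.
\end{corollary}

\begin{proof}
All the functions are polynomials, and $h=x^3(1+\frac43rx)$ has a zero of order
three at $x=0$. This gives (H1) with $D=\mathbb C$. Condition (H2) holds because
its left side is $O(x^{12})$ and $u\to\infty$. For (H3), note that
$\delta\rho=x^4\delta r+\delta\lambda$ has no $x^3$ term, while $x\rho'$ has one. The
multiple in (H3) would have to be zero, and then $\xi=0$.

Suppose that $\vartheta_0$ is not isolated. Theorem~\ref{th:rigid} gives
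\[
(3A+4Bx)(x^4\delta r+\delta\lambda)=(3+4rx)(x^3\delta A+x^4\delta B+\delta L)
\]
for some $\xi\neq0$. Comparing coefficients yields $\delta A=0$,
$\delta B=A\,\delta r$, $\delta L=A\,\delta\lambda$ and
$(B-rA)\delta r=(B-rA)\delta\lambda=0$. Since $\xi\ne0$, we must have $B=rA$. Thus
$3H^2=\kappa\rho+\Lambda$ with $\kappa=A/2$ and $\Lambda=(L-A\lambda)/2$.

Regard the restriction $\bar f$ of $f$ to $\Gamma$ as a function of $Q$. Because
$f_T=f_{QT}=0$ on $\Gamma$, its first two derivatives are $f_Q$ and $f_{QQ}$.
Equation~\eqref{F1} becomes $\frac12\bar f-Q\bar f_Q=(Q/2-\Lambda)/\kappa$, whose
general solution is Eq.~\eqref{f0}.

On a non-constant continuous path no point is isolated. Fix a point of the path
and a value $Q$ attained by its curve. The nearby curves meet the line of constant
$Q$ in a connected set on which $f_T=0$, so $f$ takes the same value on all of
them. This holds for an interval of values of $Q$, and the functions $1$, $Q$,
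$\sqrt Q$ are linearly independent. Hence $\kappa$, $\Lambda$ and $b$ are locally
constant along the path, and therefore constant.
\end{proof}

The field equations contain the Lagrangian only through the spacetime functions
$f$, $f_Q$ and $f_T$. Their first variations are determined by the first and second
derivatives of $f$ on $\Gamma$. In the non-isolated case, therefore, the linearized
equations about the solution are those of the pure $f(Q)$ theory \eqref{f0}, for
inhomogeneous perturbations as well.

Solutions with $B\ne rA$ describe dust and radiation that gravitate with different
strengths. This is what would be needed for conserved baryons to imitate cold dark
matter in $H(z)$. Such solutions exist by Theorem~\ref{th:rec}, but by
Corollary~\ref{co:lcdm} they are always isolated.

The theorem also covers dark energy with $w=w_0+w_a(1-a)$ \cite{CP,Linder},
including the case of constant $w$.

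\begin{corollary}\label{co:cpl}
In Eq.~\eqref{lcdm}, take $r>0$ and replace $L$ by $Lx^\mu\exp(\nu/x)$, where $L>0$,
$\nu\in\mathbb R$ and $\mu=3(1+w_0+w_a)<3$. Then $f_T=f_{QT}=f_{TT}=0$ along every
realized solution that is not isolated in this seven-parameter family.
\end{corollary}

\begin{proof}
Let $D$ be the plane with the closed negative imaginary axis removed. It contains
the simple zero $x=-3/(4r)$ of $h$, which gives (H1). Condition (H2) holds as
before. In (H3) the multiple must again be zero, so $\delta r=\delta\lambda=0$ and
$\delta u=0$. For $\mu<3$, the functions $x^3$, $x^4$ and the products of
$x^\mu\exp(\nu/x)$ with $1$, $\ln x$ and $1/x$ are linearly independent. Hence
$\xi=0$.
\end{proof}

Three examples show the limits of these statements.
\begin{itemize}
\item \emph{Isolated solutions occur, in any finite number.} Choose members of the
family \eqref{lcdm} that differ only in $r$ and $B=rA$. Their curves are disjoint.
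Apply Theorem~\ref{th:rec} to each, with $C\neq0$, on a slightly larger interval,
and join the Lagrangians with cutoff functions. The resulting smooth $f$ realizes
all of them with $f_T\neq0$.
\item \emph{Conservation cannot be dropped.} Model-I with $\gamma\ne0$ supports
Eq.~\eqref{Hz} for every $H_0$ and $\Om$, with the non-conserved fluid
\eqref{m12}.
\item \emph{Conditions {\rm(H1)} and {\rm(H2)} cannot both be dropped.} The
Lagrangian $-Q+\gamma T$ with $\gamma>0$ realizes the conserved stiff fluid
$\rho=x^6+\lambda$, with $u=2(1+\gamma)x^6+2(1+2\gamma)\lambda$, for every
$\lambda>0$.
\end{itemize}
For a solution with conserved dust that lasts forever, Lemma~\ref{le:int} alone
gives $C=0$ if $f_T$ stays bounded as $a\to\infty$. Theorem~\ref{th:rigid} needs no
such bound. It applies on an arbitrarily short redshift interval, and it covers
singular Lagrangians such as Eq.~\eqref{dust}.

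\subsection{Other matter Lagrangians}\label{s:other}

A different on-shell value of $L_m$ changes Eq.~\eqref{field} by a multiple of
$g_{\mu\nu}$. Equation~\eqref{F2} is unchanged, and Eq.~\eqref{F1} becomes
$\cE=\rho+\psi\chi$ with $\chi=\rho+L_m$. For a conserved fluid, Eq.~\eqref{balance}
is replaced by
\begin{equation}\label{balchi}
(\psi\chi)'=\psi\big(\rho'+\tfrac12T'\big).
\end{equation}
For $L_m=-\rho$ and the fluid \eqref{lcdm}, this gives $\psi=0$ on every solution.
The choice $L_m=T$ of Ref.~\cite{Kaczmarek} allows $\psi\ne0$, but it is also rigid.

\begin{proposition}\label{pr:T}
For $L_m=T$, Corollary~\ref{co:lcdm} holds for the family \eqref{lcdm} with
$\lambda=0$ and $r>0$.
\end{proposition}

\begin{proof}
Here $T=-x^3$ and $\chi=rx^4$. Equation~\eqref{balchi} gives
$\psi=C\exp[-3/(2rx)]$, in agreement with Ref.~\cite{Kaczmarek}. At a non-isolated
point we argue as in Step~1 and find $\delta T=0$ and
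\[
d\psi(Y)=\Big(\delta C+\frac{3C\,\delta r}{2r^2x}\Big)\exp\Big(-\frac3{2rx}\Big),
\qquad \theta(Y)=(1+\psi)\delta\rho+\chi\,d\psi(Y).
\]
Equation~\eqref{wedge} becomes
\[
(1+\psi)J=-x^2\,(3u+rx^2u')\,d\psi(Y).
\]
The exponential is not a rational function, so $J\equiv0$. Since $3u+rx^2u'>0$ on
$I$, it follows that $d\psi(Y)=0$. If $\delta r=0$, then $J=0$ gives $\delta u=0$
and $\xi=0$, a contradiction. Hence $\delta r\ne0$, and so $C=\delta C=0$. Also
$\det(X,Y)=3x^6u'\delta r/\rho'\neq0$, so $d\psi=0$ on $\Gamma$. The rest of the
proof of Corollary~\ref{co:lcdm} is unchanged.
\end{proof}

\section{Conclusion}\label{s:concl}

\emph{Cosmic kinematics.} The deceleration, statefinder and $O_m$ parameters of
the history \eqref{Hz} carry no information about $f$. By Theorem~\ref{th:rec},
the history does not restrict the fluid either, as long as $\rho+p\ne0$ and the
Lagrangian is free.

\emph{Cosmological implications.} Propositions~\ref{pr:12} and \ref{pr:3} give the
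exact ranges of couplings for which the three models of Ref.~\cite{Shekh} have the
energy-condition behavior reported there. For arbitrary $f$, a $\Lambda$CDM
solution with conserved dust, radiation and vacuum energy can have a non-zero trace
coupling only if it is isolated. No solution sufficiently close to it, with a
different radiation abundance or vacuum energy, has the exact $\Lambda$CDM form. If
the form does persist, the theory reduces along these solutions to general
relativity with a cosmological constant and a $\sqrt Q$ term, both for the
background and at linear order.

These results concern exact solutions of the flat, coincident-gauge equations.
They do not exclude histories that agree with $\Lambda$CDM only within
observational errors. They also assume the usual on-shell expression for
$\Theta_{\mu\nu}$. Off-shell fluid actions lead to different equations in $f(R,T)$
gravity \cite{Batic}, and their $f(Q,T)$ analogues are not treated here.

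\section*{Data availability}
No data or numerical computations were used.

\end{document}
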